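\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\vA}{\mathcal A}
\newcommand{\vV}{\mathcal V}
\newcommand{\vG}{\mathcal G}
\newcommand{\vN}{\mathcal N}
\newcommand{\vO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Gevrey estimates at threshold]
{A short proof of Gevrey estimates at threshold and of subexponential time-decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

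\begin{abstract}
We give a short proof of X.~P.~Wang's Gevrey estimates for the threshold
resolvent of an elliptic operator under a weighted coercive condition. It
consists of one Agmon inequality, applied $N$ times with equally spaced
exponents. We then derive the large time expansions of the heat and
Schr\"odinger semigroups, allowing a zero eigenvalue and positive resonances.
For the Schr\"odinger semigroup, a complex pseudo-conformal transformation
replaces exterior distortion and gives Gaussian weights instead of cut-offs.
For the heat semigroup, we correct the decay exponent in the non-sectorial case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the low-energy and large time behavior of $H=H_0+W$, where $W$ is
bounded with compact support and $H_0=-\Delta+V_0$ is coercive with respect to
$\|\nabla u\|^2+\|\w{x}^{-\mu}u\|^2$, $0<\mu<1$. Both potentials may be complex.

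For positive potentials of size $\w{x}^{-2\mu}$ the subject goes back to Yafaev
\cite{y1,y2} and Nakamura \cite{n}. More recent results for real potentials
include two-sided heat kernel bounds \cite{cw} and decay faster than any power
of $t$ for fractional operators \cite{t}. The theorem we are concerned with is
due to Wang \cite[Theorem 2.1]{w}. It states that $G_0=H_0^{-1}$ satisfies
\begin{equation}\label{i1}
\|e^{-a\w{x}^{1-\mu}}G_0^N\|\le C_a^NN^{\gamma N},
\qquad \gamma=\frac{2\mu}{1-\mu}.
\end{equation}
Its principal application \cite[(1.8)]{w} is an expansion of $\chi e^{-itH}\chi$,
for $\chi\in C_0^\infty$ and analytic $V_0$, with remainder
\begin{equation}\label{i2}
O(e^{-ct^\beta}),\qquad \beta=\frac1{1+\gamma}=\frac{1-\mu}{1+\mu},
\end{equation}
where $c$ does not depend on $\chi$. See \cite{aw} for a sequel and
\cite[Section 5.2]{sw} for an application to $N$-body operators. We prove both
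results under assumptions slightly weaker than those of \cite{w}.

In \cite{w}, estimate \eqref{i1} comes from an energy estimate, uniform in
$s\in\bR$, for polynomial weights of degree $2s$ whose length scale depends on
$s$. This is followed by a compactness argument constructing $G_0$, an induction
comparing the length scales, and a conversion to exponential weights. We use
only the weights $e^{-a\w{x}^{1-\mu}}$ with $a$ small. One application of $G_0$
costs $Ch^{-\gamma}$ if $a$ is allowed to change by $h$. Taking $N$ steps of
length $h=a/N$ gives \eqref{i1}, and the same inequality constructs $G_0$ by
duality.

To obtain \eqref{i2}, Wang combines analytic dilation with a distortion outside
the support of $\chi$, and has to control constants as this support grows. We
let the dilation angle grow linearly in time instead. This expresses the
evolution of Gaussian-weighted data exactly through the dilated operator
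(Lemma \ref{appell}). The continuation of the resolvent, its Gevrey expansion
and its high-energy bound are all read off from that one formula. The
contribution of a zero eigenvalue is then identified from the resolvent
equation, without constructing Jordan bases.

The tools are classical. Exponential weights are due to Agmon \cite{ag} and were
used at this threshold in \cite{n}. Dividing a loss into $N$ equal parts is
Ovsyannikov's device \cite{o}. Dilation analyticity comes from \cite{ac}. The
pseudo-conformal, or Appell, transformation is used with Gaussian weights in
\cite{ekpv}, and analytic smoothing of rapidly decaying data is known from
\cite{hs}. The norm \eqref{norm} imitates the formal norms of \cite{bk}. From
\cite{w} we keep the numerical range computations, the reduction to a
determinant and the optimal truncation of the Taylor series. No result of
\cite{w} is used without proof.

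Two assertions in the applications of \cite{w} are not reproduced. The exponent
$\beta$ claimed for the heat semigroup is false in general
(Example \ref{ex}). We obtain it when $H_0$ is sectorial, in particular
selfadjoint, and a smaller exponent otherwise. We also do not prove the
numerical bounds stated there for the ranks of the finite rank terms
(Remark \ref{rank}). These comparisons refer to the 2017 text of \cite{w}. We
have not checked them against its journal version or against \cite{aw}.

Section 2 contains the statements. Section 3 is the complete proof of
\eqref{i1}. The remaining sections concern time-decay: Section 4 treats the model
operator and Section 5 its perturbations.

\medskip
\noindent{\bf Notation.} We write $\|\cdot\|$ and $\w{\cdot,\cdot}$ for the norm
and scalar product of $L^2=L^2(\bR^n)$, and $(f,h)=\int fh\,dx$ for the bilinear
pairing. The transpose $A^{\mathsf T}$ and the word \emph{symmetric} refer to
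this pairing. With $\w{x}=(1+|x|^2)^{1/2}$, put
\[
\rho=\w{x}^{-\mu},\qquad \phi=\w{x}^{1-\mu},\qquad
X=\bigcup_{a>0}e^{-a\phi}L^2 .
\]
Then $|\nabla\phi|\le\rho$ and $\rho^{-2}=\phi^\gamma$.

\section{Statement of results}

Consider, on the domain $H^2(\bR^n)$, the operator
\begin{equation}\label{H0}
H_0=-\sum_{i,j}\partial_ia^{ij}\partial_j+\sum_jb_j\partial_j+V_0 .
\end{equation}
Its coefficients are complex, $a^{ij},b_j\in C_b^1$, $\Re(a^{ij})\ge cI$ with
$c>0$, and $V_0$ is $\Delta$-bounded with relative bound zero. We assume that for
some $\mu\in\,]0,1[$ and $c_0,C>0$,
\begin{equation}\label{coer}
|b_j|\le C\rho,\qquad
|\w{H_0u,u}|\ge c_0(\|\nabla u\|^2+\|\rho u\|^2),\quad u\in H^2 .
\end{equation}
By elliptic regularity, $H_0$ is closed and $H_0^*$ is the formal adjoint with
domain $H^2$. Thus $H_0^*$ satisfies the same assumptions. By \eqref{coer}, $H_0$
is injective. Let $G_0$ be its inverse, defined on its range.

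\begin{theorem}\label{main}
Under these assumptions $G_0$ is defined on $X$ and maps $X$ into itself.

(a) For every $a>0$ there is $C_a$ such that
\[
\|e^{-a\phi}G_0^N\|+\|G_0^Ne^{-a\phi}\|\le C_a^NN^{\gamma N},\qquad N\ge1 .
\]

(b) There is $C$ such that for every $\chi\in C_0^\infty(\bR^n)$ and some $C_\chi$,
\[
\|\chi G_0^N\|+\|G_0^N\chi\|\le C_\chi C^NN^{\gamma N},\qquad N\ge1 .
\]
\end{theorem}

Here $e^{-a\phi}G_0^N$ and $\chi G_0^N$ are extended by continuity from the dense
subspace $X$, so they coincide with the operators in \cite[Theorem 2.1]{w}. The
further assumption $\Re H_0\ge0$ made there is not needed.

For the semigroups we take $H_0=-\Delta+V_0$, where $V_0=V_1-iV_2$ with $V_1,V_2$
real.

\begin{definition}
The class $\vV$ consists of the $\Delta$-compact $V_0$ for which \eqref{coer}
holds and, for some $\alpha,\mu'>0$,
\[
\Re H_0\ge-\alpha\Delta,\qquad |V_2|\le C\w{x}^{-2\mu'} .
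\]
The class $\vA$ consists of those $V_0\in\vV$ with $V_2\ge0$ which extend
holomorphically to a cone $|\Im x|<c|\Re x|$, are $O(\w{\Re x}^{-2\mu})$ there,
and satisfy, for some $R_*\in[0,\infty]$ and $c>0$,
\begin{equation}\label{vir}
x\cdot\nabla V_1\le-c\frac{|x|^2}{\w{x}^2}\rho^2\quad(|x|\ge R_*),\qquad
V_2\ge c\rho^2\quad(|x|<R_*).
\end{equation}
\end{definition}

The class $\vA$ contains the one in \cite{w}, which also requires $n\ge2$, and
$\mu<3/4$ if $n=2$. For $V_0\in\vV$, fix $p\ge1$ such that
\begin{equation}\label{p}
|\Im\w{H_0u,u}|^p\le C\Re\w{H_0u,u},\qquad u\in H^2,\ \|u\|=1 .
\end{equation}
If $H_0$ is selfadjoint, or sectorial with vertex $0$, one can take $p=1$. In
general any $p\ge\max(1,1/\mu')$ with $p>2/n$ will do, because Hardy's inequality
\cite{h} and H\"older's inequality give
$\||x|^{-1/p}u\|\le C\||\nabla|^{1/p}u\|\le C\|\nabla u\|^{1/p}$.

Let $H=H_0+W$ with $W\in L^\infty$ compactly supported. Write
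$R_0(z)=(H_0-z)^{-1}$ and $R(z)=(H-z)^{-1}$. The spectrum of $H$ outside
$[0,\infty[$ is the set $\sigma_d(H)$ of discrete eigenvalues, whose Riesz
projections we denote by $\Pi_\lambda$. If $V_0\in\vA$ and $\nu>0$, the limit
$R_0(\nu+i0)$ exists from $\w{x}^{-s}L^2$ to $\w{x}^sL^2$ for $s>1/2$ \cite{r}.
As in \cite{w}, $\nu$ is an \emph{outgoing resonance}, written $\nu\in r_+(H)$,
if $-1$ is an eigenvalue of $R_0(\nu+i0)W$ on $\w{x}^sL^2$.

It remains to state the condition at zero. We shall see that $M(z)=1+R_0(z)W$
tends in norm to $1+G_0W$ as $z\to0$, $\Re z<0$. Hence $G_0W$ is compact, and
$\ker H=\ker M(0)$ is finite dimensional. Let $\pi_1$ be the Riesz projection of
$M(0)$ at $0$. Write $M=(M_{ij})$ in the decomposition
$L^2=\operatorname{Ran}\pi_1\oplus\ker\pi_1$, and for small $z$ set
\begin{equation}\label{schur}
S=M_{11}-M_{12}M_{22}^{-1}M_{21},\qquad \omega=\det S .
\end{equation}
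Up to sign, $\omega$ is the determinant $\det E_{-+}$ of \cite[Section 6.3]{w},
whose zeros are the small eigenvalues of $H$. Wang's condition is that for some
integer $k\ge0$,
\begin{equation}\label{fin}
\omega(z)=\omega_kz^k+O(|z|^{k+1}),\quad\omega_k\ne0
\qquad(z\to0,\ \Re z<0).
\end{equation}
If zero is not an eigenvalue, then $\pi_1=0$, $\omega=1$, and \eqref{fin} holds
with $k=0$.

\begin{theorem}\label{decay}
Let $V_0\in\vV$ and assume \eqref{fin}. Then $\vN=\bigcup_j\ker H^j$ equals
$\ker H^k$, is finite dimensional, and is the range of a unique symmetric
projection $\Pi_0$. The sums below are finite, and the estimates hold for all
$t>0$.

(a) For every $a>0$ there are $C_a,c_a>0$ such that
\[
\Big\|e^{-a\phi}\Big(e^{-tH}-e^{-tH}\Pi_0
-\sum_{\lambda\in\sigma_d(H),\,\Re\lambda\le0}e^{-tH}\Pi_\lambda\Big)\Big\|
\le C_a\exp\big(-c_at^{\frac1{1+p\gamma}}\big).
\]

(b) If $V_0\in\vA$ and $g=e^{-\tau|x|^2/4}$ with $\tau>0$ small, there are
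$C,c>0$ such that
\[
\Big\|g\Big(e^{-itH}-e^{-itH}\Pi_0
-\!\!\sum_{\substack{\lambda\in\sigma_d(H)\\ \Im\lambda\ge0}}\!\!e^{-itH}\Pi_\lambda
-\!\!\sum_{\nu\in r_+(H)}\!\!e^{-it\nu}P_\nu(t)\Big)g\Big\|\le Ce^{-ct^\beta}.
\]
Here $P_\nu(t):gL^2\to g^{-1}L^2$ is a polynomial in $t$ with finite rank
coefficients.
\end{theorem}

Since $\chi/g$ is bounded, (b) holds with any $\chi\in C_0^\infty$ in place of
$g$, with the same $c$. This is \eqref{i2}. The next theorem gives the special
cases treated in \cite[Theorems 2.3 and 2.4]{w}.

\begin{theorem}\label{cases}
Let $V_0\in\vV$.

(a) If $H$ is selfadjoint, then \eqref{fin} holds. The terms subtracted in
Theorem \ref{decay} may be replaced by $\sum e^{-t\lambda}\Pi_\lambda$ and
$\sum e^{-it\lambda}\Pi_\lambda$ respectively, where $\lambda$ runs over all
eigenvalues and $\Pi_\lambda$ is the orthogonal eigenprojection.

(b) If $\dim\ker H=1$ and \eqref{fin} holds, then $e^{-tH}\Pi_0$ and
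$e^{-itH}\Pi_0$ are polynomials of degree $k-1$. Each has a leading coefficient
of the form $(\cdot,\psi)\psi$ with $0\ne\psi\in\ker H$.

(c) If $\ker H=\bC\psi_0$ and $(\psi_0,\psi_0)=1$, then \eqref{fin} holds with
$k=1$, and $\Pi_0=(\cdot,\psi_0)\psi_0$.
\end{theorem}

\section{Gevrey estimates for the model operator}

\subsection{An energy estimate with loss of weight}

\begin{lemma}\label{agmon}
Let $H_0$ be as in Theorem \ref{main}. There are $a_0,K>0$ such that for
$0\le a<a'\le a_0$,
\begin{equation}\label{step}
\|e^{-a'\phi}u\|\le K(a'-a)^{-\gamma}\|e^{-a\phi}H_0u\|,\qquad u\in H^2 .
\end{equation}
Moreover, $G_0$ maps $e^{-a'\phi}L^2$ into $e^{-a\phi}L^2$, and
\begin{equation}\label{dual}
\|e^{a\phi}G_0e^{-a'\phi}\|\le K(a'-a)^{-\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Let $0<s\le1$ and $v=e^{-s\phi}u\in H^2$. Integration by parts gives
\begin{align*}
\w{e^{-s\phi}H_0u,v}
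={}&\sum_{i,j}\w{a^{ij}(\partial_j+s\partial_j\phi)v,(\partial_i-s\partial_i\phi)v}\\
&+\sum_j\w{b_j(\partial_j+s\partial_j\phi)v,v}+\w{V_0v,v}.
\end{align*}
Since $|\nabla\phi|\le\rho$ and $|b_j|\le C\rho$, this differs from $\w{H_0v,v}$
by at most $Cs(\|\nabla v\|^2+\|\rho v\|^2)$. For $s\le a_0$ with $a_0$ small,
\eqref{coer} therefore gives
$\frac{c_0}2\|\rho v\|^2\le|\w{e^{-s\phi}H_0u,v}|$, whence
\[
\|\rho e^{-s\phi}u\|\le\frac2{c_0}\|\rho^{-1}e^{-s\phi}H_0u\| .
\]
Take $s=(a+a')/2$. As $\rho^{-1}=\phi^{\gamma/2}$, we have
$e^{-a'\phi}\le m\rho e^{-s\phi}$ and $\rho^{-1}e^{-s\phi}\le me^{-a\phi}$, where
\[
m=\sup_{y>0}y^{\gamma/2}e^{-(a'-a)y/2}=C(a'-a)^{-\gamma/2}.
\]
This proves \eqref{step}. We choose $a_0,K$ so that it also holds for $H_0^*$.

Let $f\in L^2$. By \eqref{step} for $H_0^*$, the functional
$e^{-a\phi}H_0^*u\mapsto\w{e^{-a'\phi}u,f}$ is well defined and has norm at most
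$K(a'-a)^{-\gamma}\|f\|$. It is represented by some $h\in L^2$ obeying the same
bound:
\[
\w{H_0^*u,e^{-a\phi}h}=\w{u,e^{-a'\phi}f},\qquad u\in H^2 .
\]
Since $H_0^{**}=H_0$, this says that $e^{-a\phi}h\in H^2$ and
$H_0(e^{-a\phi}h)=e^{-a'\phi}f$, which is \eqref{dual}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The lemma shows that $G_0X\subset X$. In (a) we may assume $a\le a_0$. Put
$a_j=ja/N$. Then
\[
G_0^Ne^{-a\phi}
=(G_0e^{-a_1\phi})(e^{a_1\phi}G_0e^{-a_2\phi})\cdots
(e^{a_{N-1}\phi}G_0e^{-a_N\phi}),
\]
and by \eqref{dual} each factor has norm at most $K(N/a)^\gamma$. Likewise, $N$
applications of \eqref{step} give
$\|e^{-a\phi}G_0^Nf\|\le(K(N/a)^\gamma)^N\|f\|$ for $f\in X$. This proves (a) with
$C_a=2Ka^{-\gamma}$. Part (b) follows because $|\chi|\le C_\chi e^{-\phi}$. \qed

\section{Dynamics generated by the model operator}

\subsection{Gevrey expansions and contour integrals}

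For $p\ge1$ and $0<\delta<1$, put
\[
\Sigma=\{z\ne0;\ \Re z\le\delta\min(1,|z|^p)\},\qquad
\Sigma_r=\Sigma\cap\{|z|\le r\}.
\]
Let $F$ be a scalar or operator-valued function on some $\Sigma_r$. If it has a
norm limit $F(0)$ at zero, set $DF(z)=(F(z)-F(0))/z$. We write $F\in\vG$ if this
operation can be iterated indefinitely and, for some $\ep>0$,
\begin{equation}\label{norm}
|F|_\ep=\sum_{N\ge0}\frac{\ep^N}{N!^\gamma}\sup_{\Sigma_\ep}\|D^NF\|<\infty .
\end{equation}
Equivalently, $\|D^NF\|\le C^{N+1}N^{\gamma N}$ on some $\Sigma_\ep$. Note that
\begin{equation}\label{taylor}
F(z)=\sum_{j<N}z^jD^jF(0)+z^ND^NF(z).
\end{equation}
The class $\vG$ is stable under $D$. By the maximum principle, it contains the
functions holomorphic near $0$.

\begin{lemma}\label{alg}
(a) $\vG$ is an algebra. If $F\in\vG$ and $F(0)$ is invertible, then
$F^{-1}\in\vG$.

(b) Let $P$ satisfy the assumptions of Theorem \ref{main}, and let
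$\|(P-z)^{-1}\|\le C|z|^{-q}$ on $\Sigma_1$ for some integer $q\ge1$. Then
$(P-z)^{-1}e^{-a\phi}\in\vG$ for every $a>0$, with value $P^{-1}e^{-a\phi}$ at zero.
\end{lemma}

\begin{proof}
(a) Iterating $D(FG)=(DF)G+F(0)DG$ gives
\[
D^N(FG)=(D^NF)G+\sum_{j<N}D^jF(0)\,D^{N-j}G .
\]
Since $j!(N-j)!\le N!$, the complete norm \eqref{norm} is submultiplicative.
Also $|F-F(0)|_\ep\to0$ as $\ep\to0$, so a Neumann series gives $F^{-1}$.

(b) The resolvent identity gives
\[
(P-z)^{-1}P^{-N}e^{-a\phi}=\sum_{j=0}^qz^jP^{-N-j-1}e^{-a\phi}
+z^{q+1}(P-z)^{-1}P^{-N-q-1}e^{-a\phi}.
\]
By Theorem \ref{main}, this function is bounded by $C^{N+1}N^{\gamma N}$ on
$\Sigma_1$ and tends to $P^{-N-1}e^{-a\phi}$ at zero. Applying $D$ to it replaces
$N$ by $N+1$.
\end{proof}

If $z^kF\in\vG$, then by \eqref{taylor} $F$ is the sum of an element of $\vG$ and
a \emph{polar part} $F_{\rm pol}=\sum_{j=1}^kC_jz^{-j}$. The following lemma
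replaces the residue theorem at zero.

\begin{lemma}\label{res}
Let $0<r\le1$, let $F$ be holomorphic near each point of $\Sigma_r$, and let
$z^kF\in\vG$. Orient the arc $\Gamma_r=\Sigma\cap\{|z|=r\}$ counterclockwise. Then
for some $c>0$, as $t\to\infty$,
\[
\frac1{2\pi i}\int_{\Gamma_r}e^{-tz}F(z)\,dz
=\operatorname*{Res}_{z=0}\,e^{-tz}F_{\rm pol}(z)
+O\big(\exp(-ct^{\frac1{1+p\gamma}})\big).
\]
\end{lemma}

\begin{proof}
For $F_{\rm pol}$, complete $\Gamma_r$ to a circle. The added arc lies in
$\Re z\ge\delta r^p$ and contributes an exponentially small term. So we may
assume $F\in\vG$, with $A=|F|_\ep<\infty$.

For large $N$ put $r_N=\ep/(eN^\gamma)$. Then $r_N^j\|D^jF\|\le Ae^{-j}$ on
$\Sigma_\ep$ for $j\le N$. Hence the polynomial in \eqref{taylor} is bounded by
$2A$ on $|z|=r_N$, and differs from $F$ by at most $Ae^{-N}$ on $\Gamma_{r_N}$.
Deform $\Gamma_r$ into the two pieces of $\partial\Sigma$ that join its endpoints
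to $0$, which is allowed since $F$ is bounded. On these pieces
$\Re z=\delta|z|^p\ge0$. The part with $|z|\ge r_N$ contributes
$O(e^{-\delta r_N^pt})$. On the part with $|z|\le r_N$, the same bound $Ae^{-N}$
holds for the remainder in \eqref{taylor}, and $|e^{-tz}|\le1$. So we may replace
$F$ there by the polynomial, at a cost $O(e^{-N})$. We then move the path to the
chord $\Re z=\delta r_N^p$. Altogether the integral is
$O(e^{-N}+e^{-ctN^{-p\gamma}})$. Take $N=\lceil t^{1/(1+p\gamma)}\rceil$.
\end{proof}

\subsection{Time-dependent dilation}

\begin{lemma}\label{appell}
Let $V_0\in\vA$, let $\tau>0$ be small, and put $g=e^{-\tau|x|^2/4}$ and
\[
P_s=-(1+i\tau s)^{-2}\Delta+V_0((1+i\tau s)x),\qquad 0<s\le1 .
\]
There are operators $B_s$, with $g^{-1}B_s$ bounded uniformly in $s$, such that
\begin{equation}\label{factor}
ge^{-i(t+2s)H_0}g=B_s^{\mathsf T}e^{-itP_s}B_s,\qquad t\ge0 .
\end{equation}
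Moreover, with $c>0$ independent of $s$,
\begin{equation}\label{diss}
\Re\w{iP_su,u}\ge cs(\|\nabla u\|^2+\|\rho u\|^2).
\end{equation}
\end{lemma}

\begin{proof}
First let $\theta$ be real and small. For $0\le t\le1$ set
\[
\ell_t=1+\theta t,\quad g_\theta=e^{i\theta|x|^2/4},\quad
U_tf(x)=\ell_t^{n/2}f(\ell_tx),\quad L_t=g_{\theta\ell_t}^{-1}U_t .
\]
The kernel of $e^{it\Delta}$ is $(4\pi it)^{-n/2}e^{i|x-y|^2/4t}$, and
\[
|\ell_tx-y|^2+\theta t|y|^2=\ell_t|x-y|^2+\theta t\ell_t|x|^2 .
\]
Hence $L_te^{it\Delta}L_0^{-1}=e^{i(t/\ell_t)\Delta}$, and so
\[
L_te^{i(t-s)\Delta}L_s^{-1}=E(t,s):=\exp\Big(i\frac{t-s}{\ell_t\ell_s}\Delta\Big).
\]
By Duhamel's formula, $Y(t)=L_te^{-itH_0}L_0^{-1}$ solves
\begin{equation}\label{volterra}
Y(t)=E(t,0)-i\int_0^tE(t,s)V_0(\ell_sx)Y(s)\,ds .
\end{equation}
Put $B_s=g_{\theta\ell_s}Y(s)$ and $P_s=-\ell_s^{-2}\Delta+V_0(\ell_sx)$. Then
$B_s=U_se^{-isH_0}g_\theta$ and $P_s=U_sH_0U_s^{-1}$. Since
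$U_s^{\mathsf T}=U_s^{-1}$ and $H_0^{\mathsf T}=H_0$, we obtain for $f,h\in L^2$
and all $t\ge0$
\begin{equation}\label{real}
(e^{-i(t+2s)H_0}g_\theta f,g_\theta h)=(e^{-itP_s}B_sf,B_sh).
\end{equation}

Now let $\theta$ range over a small closed half-disc $|\theta|\le\theta_0$,
$\Im\theta\ge0$. For $0\le s\le t\le1$ we have $\Im(\ell_t\ell_s)^{-1}\le0$ and
$\Im(\theta\ell_s)\ge0$. So $E(t,s)$, $g_\theta$ and $g_{\theta\ell_s}$ are
contractions, while $V_0(\ell_sx)$ is uniformly bounded. All these operators are
strongly continuous in $\theta$ and holomorphic in the interior. Iterating
\eqref{volterra} defines a uniformly bounded $Y(s)$ with the same two properties,
and hence defines $B_s$. The Dyson series shows that $e^{-itP_s}$ has these two
properties as well. By Schwarz reflection, \eqref{real} holds on the whole
half-disc. At $\theta=i\tau$ we have $g_\theta=|g_{\theta\ell_s}|=g$, which gives
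\eqref{factor} and the bound on $g^{-1}B_s$.

To prove \eqref{diss}, write $\sigma=\tau s$. Cauchy's estimates for
$\ell\mapsto V_0(\ell x)$ give $x\cdot\nabla V_0=O(\rho^2)$ and
\[
-\Im V_0((1+i\sigma)x)=V_2-\sigma x\cdot\nabla V_1+O(\sigma^2\rho^2).
\]
Also $-\Im(1+i\sigma)^{-2}\ge\sigma$. By \eqref{vir} and $V_2\ge0$, for small $\tau$,
\[
\Re\w{iP_su,u}\ge c\sigma\big(\|\nabla u\|^2+\|\rho u\|_{L^2(|x|>1)}^2\big)
-C\sigma^2\|\rho u\|^2 .
\]
By Poincar\'e's inequality on $|x|<2$, the bracket controls $\|\rho u\|^2$. The
last term is therefore absorbed when $\tau$ is small.
\end{proof}

\subsection{The weighted model resolvent}

From now on we treat both semigroups together, with the following conventions:
\[
\begin{array}{llll}
\text{heat case:}&V_0\in\vV,\ p\text{ as in \eqref{p}},&\kappa=1,&
w_1=1,\ w_2=e^{-a\phi};\\
\text{Schr\"odinger case:}&V_0\in\vA,\ p=1,&\kappa=i,&w_1=w_2=g .
\end{array}
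\]

\begin{prop}\label{model}
Let $\delta$ be small. In both cases $F_0(z)=w_1(\kappa H_0-z)^{-1}w_2$ extends
holomorphically, with compact values, from $\Re z<0$ to a connected open set
$\vO\supset\Sigma$, and $F_0\in\vG$. All large $z$ with $\Re z\le\delta|z|^{1/2}$
belong to $\vO$ and satisfy
\begin{equation}\label{high}
\|F_0(z)\|\le C|z|^{-1/2}.
\end{equation}
\end{prop}

\begin{proof}
Compactness holds for $\Re z<0$ by Rellich's theorem, and is preserved by
analytic continuation. For the other assertions we bound resolvents by the
inverse distance to the numerical range.

\emph{Heat case.} The closed numerical range $\Theta$ of $H_0$ is convex and lies
in a half-strip $\Re z\ge0$, $|\Im z|\le C$. Take $\vO=\bC\setminus\Theta$; then
\eqref{high} is clear. By \eqref{p}, for small $\delta$ the Lipschitz function
$\Re z-2\delta\min(1,|z|^p)$ is nonnegative on $\Theta$. On $\Sigma$ it is at most
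$-\delta\min(1,|z|^p)$. So $\Sigma\subset\vO$ and $\|R_0(z)\|\le C|z|^{-p}$ on
$\Sigma_1$. Lemma \ref{alg}(b) gives $F_0\in\vG$.

\emph{Schr\"odinger case.} We have
$|\w{P_su,u}|\le C(\|\nabla u\|^2+\|\rho u\|^2)$. By \eqref{diss}, for small
$\delta$ the numerical range of $iP_s$ lies in $\Re z\ge3\delta s|z|$. Hence
\[
\|(iP_s-z)^{-1}\|\le\frac C{s|z|}\qquad\text{on }\ \vO_s=\{\Re z<2\delta s|z|\}.
\]
Taking the Laplace transform of $ge^{-itH_0}g$ and using \eqref{factor}, we get
for $\Re z<0$
\begin{equation}\label{laplace}
F_0(z)=\int_0^{2s}e^{tz}ge^{-itH_0}g\,dt
+e^{2sz}B_s^{\mathsf T}(iP_s-z)^{-1}B_s .
\end{equation}
With $s=1$, this continues $F_0$ to $\vO=\vO_1$. The first term is entire,
$e^{\phi}B_1$ is bounded, and Lemma \ref{alg}(b) applies to $iP_1$ by
\eqref{diss}. So $F_0\in\vG$. For every $s$, \eqref{laplace} persists on $\vO_s$,
and the choice $s=|z|^{-1/2}$ gives \eqref{high}.
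\end{proof}

The heat case includes the norm convergence $R_0(z)W\to G_0W$ announced in
Section 2.

\section{Compactly supported perturbations}

Put $\widetilde W=\kappa W/(w_1w_2)$, a bounded function, and
\[
M=1+F_0\widetilde W,\qquad F(z)=w_1(\kappa H-z)^{-1}w_2 .
\]
In the heat case $M=1+R_0W$, as in Section 2. The resolvent equation reads
\begin{equation}\label{req}
F=M^{-1}F_0,\qquad M^{-1}=1-F\widetilde W .
\end{equation}
By \eqref{high} and the analytic Fredholm theorem, $M^{-1}$ and $F$ extend
meromorphically to $\vO$, with polar coefficients of finite rank. Their poles are
the points where $M$ is not injective. Moreover, $F$ satisfies \eqref{high}.

\subsection{Spectral analysis at threshold}

\begin{lemma}\label{fred}
In either case, define $\omega$ from $M$ by \eqref{schur}. Then \eqref{fin} holds
for some $k$ if and only if $M(z)^{-1}$ exists and is bounded by a power of
$1/|z|$ as $z\to0$ along some ray in $\Re z<0$. In that event $M$ is invertible on
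some $\Sigma_r$ and $z^kM^{-1}\in\vG$. If also $\dim\ker M(0)=1$, then
$\|M(z)^{-1}\|\ge c|z|^{-k}$ for small $z\in\Sigma$.
\end{lemma}

\begin{proof}
Since $M_{22}(0)$ is invertible, Lemma \ref{alg}(a) shows that $M_{22}^{-1}$, $S$
and $\omega$ belong to $\vG$. Near zero, $M$ is invertible exactly when $S$ is,
and then
\[
M^{-1}=\begin{pmatrix}0&0\\0&M_{22}^{-1}\end{pmatrix}
+\begin{pmatrix}1\\-M_{22}^{-1}M_{21}\end{pmatrix}S^{-1}
\begin{pmatrix}1&-M_{12}M_{22}^{-1}\end{pmatrix}.
\]
In particular $S^{-1}$ is a block of $M^{-1}$. A polynomial bound on $M^{-1}$
along a ray thus gives one on $1/\omega=\det S^{-1}$. Some Taylor coefficient of
$\omega$ is then nonzero, which is \eqref{fin}.

Conversely, \eqref{fin} means that $\omega=z^kD^k\omega$ with $D^k\omega(0)\ne0$.
By Cramer's rule, $z^kS^{-1}=(D^k\omega)^{-1}\operatorname{adj}S\in\vG$, and so
$z^kM^{-1}\in\vG$. Finally, if $\ker S(0)=\ker M(0)$ has dimension one, then
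$\operatorname{adj}S(0)\ne0$, which gives the lower bound.
\end{proof}

\begin{prop}\label{polar}
Under the assumptions of Theorem \ref{decay}, its assertions about $\vN$ and
$\Pi_0$ hold. In both cases $z^qF\in\vG$ for some integer $q\ge0$, and
\begin{equation}\label{pol}
F_{\rm pol}(z)=-\sum_{0\le j<k}z^{-j-1}w_1(\kappa H)^j\Pi_0w_2 .
\end{equation}
\end{prop}

\begin{proof}
In the heat case, Lemma \ref{fred} and \eqref{req} give
$z^kR(z)e^{-a\phi}\in\vG$ for every $a>0$. So there are linear maps
$Q_j:X\to L^2$ such that
\[
R(z)f=-\sum_{0\le j<k}z^{-j-1}Q_jf+O(1),\qquad f\in X,\quad z\to0\text{ in }\Sigma .
\]
They are symmetric because $R(z)$ is. Put $Q_k=0$ and $\Pi_0=Q_0$. Comparing
negative powers of $z$ in
\[
(R(z)f,Hv)=(f,v)+z(R(z)f,v),\qquad v\in H^2,
\]
and using $H^{\mathsf T}=H$, we find $HQ_j=Q_{j+1}$. Thus $Q_j=H^j\Pi_0$ and
$\Pi_0X\subset\ker H^k$.

If $u\in H^2$ and $Hu\in X$, then $u=G_0(Hu-Wu)\in X$. By induction,
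$\vN\subset X$. For $f\in\vN$ we have the finite sum
$R(z)f=-\sum_jz^{-j-1}H^jf$, so $\Pi_0f=f$. Therefore $\Pi_0$ is a symmetric
projection of $X$ onto $\vN=\ker H^k$, and $\dim\vN\le k\dim\ker H$.

If $u\in\vN$ and $(u,\vN)=0$, then $(u,f)=(u,\Pi_0f)=0$ for all $f\in X$, so
$u=0$. The pairing is thus nondegenerate on $\vN$, and $\Pi_0$ is the projection
onto $\vN$ along $\{f;\ (f,\vN)=0\}$. This proves uniqueness and extends $\Pi_0$
boundedly to $L^2$.

In the Schr\"odinger case, $F(z)=-igR(-iz)g$ for small $z$ on the ray
$\arg z=5\pi/4$, where $\Re(-iz)<0$. By the heat case, $F$ differs there from the
right side of \eqref{pol} by $O(1)$. Now \eqref{req} and Lemma \ref{fred} give
$z^qF\in\vG$ for some $q$, and the polar part is determined by the values on the
ray.
\end{proof}

\subsection{Proof of Theorem \ref{decay}}
The function $F$ has finitely many poles in $\Sigma$, since it has none near zero
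or near infinity. Choose $r\le1$ so small that none of them satisfies $|z|\le r$
or $0<\Re z\le\eta$, where $\eta=\delta r^p$. For $f\in H^2$ and large $L$, Laplace
inversion gives
\[
w_1e^{-t\kappa H}w_2f=\lim_{y\to\infty}\frac1{2\pi i}
\int_{-L-iy}^{-L+iy}e^{-tz}F(z)f\,dz .
\]
By \eqref{high} for $F$, we may move the contour to the boundary of
$\{\Re z<\eta,\ |z|>r\}\subset\Sigma$. This boundary consists of $\Gamma_r$, run
clockwise, and two half-lines in $\Re z=\eta$.

On the half-lines, Cauchy's estimate on discs of radius $c|z|^{1/2}$ gives
$F'=O(|z|^{-1})$ and $F''=O(|z|^{-3/2})$. After two integrations by parts, they
contribute $O(e^{-\eta t})\|f\|$ for $t\ge1$. Lemma \ref{res} and \eqref{pol}
evaluate the integral over $\Gamma_r$. We obtain, in operator norm,
\begin{multline*}
w_1e^{-t\kappa H}w_2=w_1e^{-t\kappa H}\Pi_0w_2
-\sum_{\zeta\ne0,\ \Re\zeta\le0}\operatorname*{Res}_{z=\zeta}\,e^{-tz}F(z)\\
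+O\big(\exp(-ct^{\frac1{1+p\gamma}})\big).
\end{multline*}
For bounded $t$ this estimate is trivial.

It remains to identify the poles. Those with $\lambda=\zeta/\kappa\notin[0,\infty[$
correspond exactly to the discrete eigenvalues with $\Re(\kappa\lambda)\le0$, and
each contributes $w_1e^{-t\kappa H}\Pi_\lambda w_2$. In the heat case there are
no others, and transposition gives (a).

In the Schr\"odinger case there may also be poles $\zeta=i\nu$ with $\nu>0$. There
\[
M(i\nu)=1+gR_0(\nu+i0)Wg^{-1}.
\]
The maps $g:\w{x}^sL^2\to L^2$ and $R_0(\nu+i0)Wg^{-1}:L^2\to\w{x}^sL^2$ are
bounded, and their two products have the same nonzero eigenvalues. So $i\nu$ is a
pole if and only if $\nu\in r_+(H)$. Its contribution is $e^{-it\nu}$ times a
polynomial in $t$ with finite rank coefficients, which we write as $gP_\nu(t)g$.
This proves (b). \qed

\subsection{Proof of Theorem \ref{cases}}
Here $M=1+R_0W$, so that $M^{-1}=1-RW$.

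(a) On the ray $\arg z=3\pi/4$ we have $\|R(z)\|\le\sqrt2/|z|$, so Lemma
\ref{fred} gives \eqref{fin}. The space $\vN=\ker H$ has a real orthonormal basis,
so $\Pi_0$ is the orthogonal projection. In the Schr\"odinger case, the spectral
theorem shows that $F$ has at most a simple pole at $i\nu$, with residue
$-g\mathbf 1_{\{\nu\}}(H)g$. This gives the stated sum. In the heat case, Theorem
\ref{decay}(a) bounds $e^{-a\phi}e^{-tH}\mathbf 1_{]0,\infty[}(H)$, and we multiply
on the right by the projection onto the continuous subspace.

(b) We have $k\ge1$ since $\omega(0)=0$. The lower bound in Lemma \ref{fred} and
\eqref{pol} force $H^{k-1}\Pi_0\ne0$. This operator is symmetric and its range is
the line $\ker H$. Every nonzero multiple of it therefore has the form
$(\cdot,\psi)\psi$ with $0\ne\psi\in\ker H$.

(c) From $W\psi_0=-H_0\psi_0$ we get, for $z<0$ and $u\in L^2$,
\[
(M(z)u,W\psi_0)=(Wu,\psi_0+R_0(z)W\psi_0)=-z(R_0(z)Wu,\psi_0).
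\]
Suppose that $M(z_j)u_j=o(z_j)$ with $\|u_j\|=1$ and $z_j\uparrow0$. Since $G_0W$
is compact, a subsequence of $u_j$ tends to $b\psi_0$ with $b\ne0$. Dividing the
identity by $z_j$ and passing to the limit gives
$0=-b(G_0W\psi_0,\psi_0)=b$, a contradiction. Hence $\|M(z)u\|\ge c|z|\|u\|$ for
small $z<0$. By the Fredholm alternative, $\|M(z)^{-1}\|\le C/|z|$, and Lemma
\ref{fred} gives \eqref{fin} with $k=1$. Then $\vN=\bC\psi_0$ and
$\Pi_0=(\cdot,\psi_0)\psi_0$. \qed

\begin{remark}\label{rank}
Theorems 2.2 and 2.4 of \cite{w} also state that the coefficients of the terms at
$\nu$ and at $0$ have rank at most the algebraic multiplicity of the eigenvalue
$-1$ of $R_0(\nu+i0)W$ and of $G_0W$ respectively. We do not claim this. At $\nu$
we prove only that the ranks are finite. At zero we have identified the
coefficients, and the constant one has rank $\dim\vN$. By Theorem \ref{cases}(b),
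this exceeds the stated bound whenever that multiplicity is one and $k\ge2$.
\end{remark}

\begin{example}\label{ex}
The exponent in Theorem \ref{decay}(a) cannot be replaced by $\beta$ for all
$V_0\in\vV$, as is stated in \cite[Theorem 2.2(a)]{w}. Take $W=0$ and
\[
V_0(x)=-i4^{-j\mu}\qquad\text{for }2^j\le\w{x}<2^{j+1},\ j\ge0 .
\]
Then $V_0\in\vV$. Since $\Re H_0=-\Delta$, there is no eigenvalue in
$\Re\lambda\le0$, and $e^{-tH_0}$ is a contraction. Fix a normalized
$u_0\in C_0^\infty(\{1<|x|<3/2\})$, and put $u=L^{-n/2}u_0(x/L)$ with $L=2^j$ large.
Then $\|(H_0+iL^{-2\mu})u\|\le CL^{-2}$. For $t=L^2/(2C)$, Duhamel's formula gives
$\|e^{-tH_0}u-e^{itL^{-2\mu}}u\|\le1/2$. Therefore
\[
\|e^{-a\phi}e^{-tH_0}\|=\|e^{-tH_0}e^{-a\phi}\|
\ge\tfrac12e^{-a(2L)^{1-\mu}}=\tfrac12\exp\big(-C't^{(1-\mu)/2}\big)
\]
along a sequence $t\to\infty$, whereas $(1-\mu)/2<\beta$.
\end{example}

\end{document}
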